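\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{On the order and degree of graphs\\ with a given endomorphism monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a graph has to be in order to have a prescribed finite endomorphism monoid. First, we consider the number of vertices, a problem that goes back to Babai. In 1984 Koubek and R\"odl showed that for monoids of order $n$ the worst case lies between $\Omega(n\sqrt{\log n})$ and $O(n^{3/2})$. We prove that it is $\Theta(n^{3/2})$, already for commutative monoids. More generally, for digraphs with $r\leq n$ arc colors the answer is $\Theta(n^{3/2}/\sqrt r)$. In particular, some monoids need linearly many colors in every representation on linearly many vertices, just as in their colored Cayley graph.

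Second, we consider the maximum degree. For every monoid $M$ we determine the smallest maximum degree of a connected graph with endomorphism monoid $M$ in terms of the left congruences of $M$, with an error of at most one whenever this degree exceeds $3$. As a consequence, every idempotent monoid is the endomorphism monoid of a subcubic graph. This settles the non-commutative version of a problem of Babai and Pultr, left open by Knauer and Puig i Surroca.
\end{abstract}

\section{Introduction}

Frucht proved in 1939 that every finite group is the automorphism group of a graph~\cite{Fru39}, and in the sixties Hedrl\'in and Pultr proved that every finite monoid is the endomorphism monoid of a graph~\cite{HP64,HP65}. Both results rest on the \emph{colored Cayley graph}, which has exactly the desired symmetries, and whose colors can be simulated by gadgets. For groups the cost of this simulation is small. By a theorem of Babai~\cite{Bab74}, $2n$ vertices are enough for any group of order $n\geq 6$, and Frucht showed that maximum degree $3$ is enough for any group~\cite{Fru49}.

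For monoids the cost has been much less clear. Let $\mu(n)$ be the smallest integer such that every monoid of order $n$ is isomorphic to the endomorphism monoid of a graph on at most $\mu(n)$ vertices. Babai~\cite{Bab81} raised the question of whether $\mu(n)$ is linear, as in the case of groups. Koubek and R\"odl~\cite{KR84} showed that it is not, and gave the bounds
\begin{equation}\label{eq:KR}
\Omega\big(n\sqrt{\log n}\big)\ \leq\ \mu(n)\ \leq\ O\big(n^{3/2}\big).
\end{equation}
Better upper bounds were obtained for special classes of monoids by Koubek, R\"odl and Shemmer~\cite{KRS09}, and a bound of $O(n\log n)$ for almost all monoids appears in~\cite{KR85}. To our knowledge, the order of magnitude of neither side of~\eqref{eq:KR} has been improved since. The lower bound compares the number of monoids with the number of graphs. As there are only $n^{n^2}$ multiplication tables, this comparison cannot give more.

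Degrees also behave differently for monoids. Babai and Pultr~\cite{BP80} proved that no class of graphs excluding a topological minor, and hence no class of bounded degree, represents all monoids. They asked about the case of commutative idempotent monoids. The representation problem is one of the motivations for the study of Cayley graphs of monoids by Knauer and Puig i Surroca~\cite{KP21}, who later answered that question by showing that subcubic graphs represent all commutative idempotent monoids~\cite{KP25}. They also obtained bounded degree representations of $k$-cancellative monoids and of rectangular bands with an adjoined identity, and left the case of general idempotent monoids open.

In this paper we show that, with respect to both order and degree, constructions based on the colored Cayley graph are essentially optimal.

First, in Section~\ref{sec:order} we close the gap in~\eqref{eq:KR} by proving that
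\[\mu(n)=\Theta\big(n^{3/2}\big).\]
For every large $n$ we find a commutative monoid of order $n$ such that any digraph with $r$ arc colors representing it has at least $n^{3/2}/(63\sqrt r)$ vertices (Theorem~\ref{thm:order}). This is tight up to the constant for all $1\leq r\leq n$ (Corollary~\ref{cor:order}). The monoid is built from a random Latin square, and contains a family of linearly many elements $\bar b_j$. We classify the vertices $v$ of a representing graph according to whether or not $\bar b_jv$ is nearly independent of $j$. The Latin square makes each new behavior of either kind, apart from constant behavior, cost linearly many vertices. If the graph is small, then there are few behaviors, and this lets us modify one of the $\bar b_j$ into an endomorphism that does not belong to the monoid.

Second, in Section~\ref{sec:degree} we define the \emph{width} $w(M)$ of a monoid by means of chains of left congruences. We prove that the smallest maximum degree of a connected graph representing a non-trivial monoid $M$ lies between $w(M)$ and $\max\{3,w(M)+1\}$ (Theorem~\ref{thm:degree}). This characterizes the classes of monoids that can be represented by connected graphs of bounded degree. We then show that idempotent monoids, and more generally all monoids in the class $\mathbf{DA}$, have width at most $2$. Hence they are represented by subcubic graphs (Corollary~\ref{cor:bands}).

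Some remaining questions are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries and upper bounds}\label{sec:prelim}

All graphs and monoids are finite, and graphs are simple and undirected. We denote the neutral element of a monoid by $e$, and we put $[k]=\{1,\dots,k\}$. An \emph{$r$-colored digraph} is a tuple $D=(V,A_1,\dots,A_r)$ with $A_1,\dots,A_r\subseteq V^2$. Loops are allowed, and so are parallel arcs of different colors. An \emph{endomorphism} of $D$ is a map $V\to V$ that sends every arc to an arc of the same color. The endomorphisms form a monoid $\End(D)$ under composition. A graph is regarded as a symmetric loopless $1$-colored digraph.

We say that $D$ \emph{represents} $M$ if $\End(D)\cong M$. In this case we identify the two monoids, and write $mv$ for the image of a vertex $v$ under $m\in M$. Thus $(mm')v=m(m'v)$, and two elements of $M$ that agree on all vertices are equal.

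The colored Cayley graph $\Cay_{\mathrm{col}}(M,M)$ has vertex set $M$ and an arc $(x,xc)$ of color $c$ for all $x,c\in M$. It represents $M$, because of the following well-known fact.

\begin{lemma}\label{lem:cayley}
A map $\psi:M\to M$ satisfies $\psi(xc)=\psi(x)c$ for all $x,c\in M$ if and only if it is left-multiplication by an element of $M$. This element is $\psi(e)$.
\end{lemma}
\begin{proof}
One direction is associativity. For the other, take $x=e$.
\end{proof}

Colors can be traded for vertices: between $k$ copies of $M$ there is room for about $k^2$ colors of the Cayley graph. Part (i) of the next proposition is the known upper bound in~\eqref{eq:KR}, see~\cite{Bab81,KR84}, and part (ii) uses the same idea. We include proofs for completeness.

\begin{prop}\label{prop:upper}
Every monoid $M$ of order $n$ is represented by
\begin{itemize}
\item[(i)] a graph on $2n^{3/2}+O(n)$ vertices;
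\item[(ii)] an $r$-colored digraph on at most $3n^{3/2}/\sqrt r$ vertices, for each $2\leq r\leq n$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $k=\lceil\sqrt n\rceil$. Choose elements $c_{ij}$, for $0\leq i,j\leq k$, that cover $M$ and satisfy $c_{ij}=e$ whenever $ij=0$. Take disjoint copies $X_0,\dots,X_k,Y_0,\dots,Y_k$ of $M$, called layers, and join $x\in X_i$ to $xc_{ij}\in Y_j$ for all $x,i,j$. If an endomorphism of this bipartite graph preserves every layer, then the edges with $ij=0$ force it to act in the same way on all layers. By Lemma~\ref{lem:cayley}, these endomorphisms are exactly the left-multiplications.

Let $H$ be the square of a cycle of length $24k+28$. This length is $1$ modulo $3$, so $H$ is not $3$-colorable, but it becomes $3$-colorable when any vertex is deleted. Hence all endomorphisms of $H$ are automorphisms. They preserve the cycle, whose edges are those lying in two triangles. Mark $4k+4$ vertices of the cycle so that the successive gaps are $6,\dots,6,7,9$. Only the identity automorphism preserves the set of marked vertices. Distribute the marked vertices into pairs, one for each layer, and join both vertices of each pair to all vertices of its layer.

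In the resulting graph, the vertices lying in triangles are exactly those of $H$. So every endomorphism restricts to an automorphism of $H$. The marked pairs are the only pairs of vertices of $H$ that have a common neighbor but none in $H$. Therefore this automorphism preserves the marked set, and is the identity. Each layer is the common neighborhood of its pair, so it is preserved. Conversely, every left-multiplication extends by the identity on $H$.

(ii) Let $k=\lceil\sqrt{n/(r-1)}\rceil\leq 3\sqrt{n/r}$, and choose elements $c_{tij}$ that cover $M$, for $t\in[r-1]$ and $i,j\in[k]$. On the vertex set $M\times[k]$ put an arc of color $t$ from $(x,i)$ to $(xc_{tij},j)$, and an arc of color $r$ from $(x,i)$ to $(x,j)$ whenever $i<j$. The maps preserving color $r$ are those of the form $(x,i)\mapsto(\psi(x),i)$. By Lemma~\ref{lem:cayley}, such a map preserves the other colors if and only if $\psi$ is a left-multiplication.
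\end{proof}

\section{The minimum order}\label{sec:order}

The aim of this section is to show that Proposition~\ref{prop:upper} is tight (Theorem~\ref{thm:order}). We associate a monoid to every Latin square and derive a condition that all its representations must satisfy. Afterwards we choose the square so that the condition requires many vertices.

Let $q\geq 4$. We regard a \emph{Latin square} $L$ of order $q$ as a sequence $\pi_1,\dots,\pi_q$ of permutations of $[q]$ such that $\pi_s(j)\neq\pi_t(j)$ for all $j$ and all $s\neq t$. Thus, in the equation $\pi_s(j)=i$ any two of $s,j,i$ determine the third. Given $n\geq 6q+4$, let $M(L,n)$ consist of the $6q+4$ distinct symbols
\[e,\quad 0,\quad y,\quad z,\qquad a_i,\ b_i,\ c_i,\qquad \bar a_i,\ \bar b_i,\ \bar c_i\qquad(i\in[q]),\]
together with $n-6q-4$ further symbols, whose only purpose is to adjust the order. We define a commutative multiplication with neutral element $e$ by
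\begin{align}
&a_sb_j=\bar c_i,\qquad a_sc_i=\bar b_j,\qquad b_jc_i=\bar a_s\qquad\text{whenever }\pi_s(j)=i,\label{eq:two}\\
&a_i\bar a_j=b_i\bar b_j=c_i\bar c_j=\begin{cases}z&\text{if }i=j,\\ y&\text{if }i\neq j,\end{cases}\label{eq:three}
\end{align}
and by letting every other product of two elements different from $e$ be $0$.

\begin{lemma}\label{lem:monoid}
$M(L,n)$ is a commutative monoid of order $n$, in which the product of any four elements different from $e$ is $0$.
\end{lemma}
\begin{proof}
Consider three elements different from $e$. Unless they are $a_s,b_j,c_i$ in some order, for some $s,j,i$, their product is $0$ under both bracketings. Each of $(a_sb_j)c_i$, $(a_sc_i)b_j$ and $(b_jc_i)a_s$ equals $z$ if $\pi_s(j)=i$, and $y$ otherwise. This proves associativity. The last assertion holds because the product of $y$, $z$ or $0$ with any element different from $e$ is $0$.
\end{proof}

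We call a function $F$ with domain $[q]$ \emph{nearly constant} if it takes some value at least $q-1$ times. This value is the \emph{base} of $F$. All other functions on $[q]$ are called \emph{rich}. The functions $F\circ\pi_s^{-1}$, for $s\in[q]$, are the \emph{translates} of $F$.

Let $D$ be a colored digraph with vertex set $V$ that represents $M(L,n)$. The \emph{profile} of a vertex $v$ is the function
\[F_v:[q]\to V,\qquad F_v(j)=\bar b_jv.\]
We denote by $\alpha(D)$ the number of distinct rich profiles, and by $\beta(D)$ the number of vertices that are the base of a nearly constant, but not constant, profile. Note that $\alpha(D)$ counts functions, each of which may be the profile of many vertices. The following lemma is the core of the argument.

\begin{lemma}\label{lem:extra}
If an $r$-colored digraph $D$ represents $M(L,n)$, then $2r\,\alpha(D)\beta(D)\geq q$.
\end{lemma}
\begin{proof}
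Let $D=(V,A_1,\dots,A_r)$. For each $j\in[q]$ define $\varphi_j:V\to V$ by
\[\varphi_j(v)=\begin{cases}F_v(j)&\text{if $F_v$ is rich,}\\ \text{the base of $F_v$}&\text{if $F_v$ is nearly constant.}\end{cases}\]

\begin{claim}
No $\varphi_j$ is an endomorphism of $D$.
\end{claim}
\begin{proof}
Suppose that $\varphi_j$ is an element $m$ of $M(L,n)$. Let $i\in[q]$ and $v\in V$. By~\eqref{eq:three}, the profile of the vertex $b_iv$ takes the value $\bar b_\ell b_iv=yv$ at every $\ell\neq i$. It is therefore nearly constant with base $yv$, and so $mb_iv=yv$. Since $v$ is arbitrary, $mb_i=y$ for every $i\in[q]$. The equation $mb_1=y$ forces $m=\bar b_\ell$ for some $\ell$. But then $mb_\ell=z\neq y$, a contradiction.
\end{proof}

Hence for each $j$ there are a color $t$ and an arc $(u,v)\in A_t$ such that $(\varphi_j(u),\varphi_j(v))\notin A_t$. On the other hand, every $\bar b_\ell$ is an endomorphism, so
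\begin{equation}\label{eq:arcs}
(F_u(\ell),F_v(\ell))\in A_t\qquad\text{for all }\ell\in[q].
\end{equation}
If $F_u$ and $F_v$ were both rich, then~\eqref{eq:arcs} with $\ell=j$ would contradict the choice of the arc. If both were nearly constant, we would get the same contradiction from an $\ell$ at which both take their base value. So exactly one of them is rich.

Assume that $F_u$ is rich, and let $x$ be the base of $F_v$. Then $(F_u(j),x)\notin A_t$, so $F_v(j)\neq x$ by~\eqref{eq:arcs}. Thus $F_v$ is not constant, and $x$ is one of the vertices counted by $\beta(D)$. Moreover, $F_v(\ell)=x$ for all $\ell\neq j$. Using~\eqref{eq:arcs} again we obtain
\[\{\ell\in[q]\mid (F_u(\ell),x)\notin A_t\}=\{j\}.\]
Consequently, $j$ is determined by the triple $(t,F_u,x)$, and at most $r\,\alpha(D)\beta(D)$ indices $j$ arise in this way. The same bound holds for the case where $F_v$ is the rich profile. Together the two cases cover all $q$ indices.
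\end{proof}

Profiles in turn cost vertices, because of their translates.

\begin{lemma}\label{lem:translates}
If a colored digraph $D$ on $N$ vertices represents $M(L,n)$, then at most $N$ distinct functions are translates of profiles. In particular, $\beta(D)\leq N/q$.
\end{lemma}
\begin{proof}
By~\eqref{eq:two}, for every vertex $v$ and all $s,i\in[q]$ we have
\[(F_v\circ\pi_s^{-1})(i)=\bar b_{\pi_s^{-1}(i)}\,v=c_i(a_sv).\]
So every translate of a profile is of the form $i\mapsto c_iw$ for some vertex $w$. This proves the first assertion.

Let $F$ be a nearly constant profile that differs from its base $x$ exactly at $j$. Then $F\circ\pi_s^{-1}$ differs from $x$ exactly at $\pi_s(j)$. Since $L$ is a Latin square, $F$ has $q$ distinct translates, all with base $x$. Functions with different bases are different, so $q\beta(D)\leq N$.
\end{proof}

We would like a similar bound for $\alpha(D)$, but here the choice of $L$ matters. If the $\pi_s$ form a group, for instance, then $q$ different rich functions can have the same set of translates. We exclude such coincidences by choosing $L$ at random. For the rest of the section put
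\[k=\lfloor q/8\rfloor\qquad\text{and}\qquad h=\lceil q^{1/4}\rceil.\]
We say that $L$ is \emph{scattered} if, for all $U,W\subseteq[q]$ with $2\leq|U|=|W|\leq q-2$, fewer than $h$ indices $t\in[k]$ satisfy
\begin{equation}\label{eq:hit}
\pi_t(W)\in\{\pi_1(U),\dots,\pi_{t-1}(U)\}.
\end{equation}

\begin{lemma}\label{lem:scattered}
For every sufficiently large $q$ there is a scattered Latin square of order $q$.
\end{lemma}
\begin{proof}
We choose the permutations one after another. Given $\pi_1,\dots,\pi_{t-1}$, call a pair $(j,i)$ \emph{allowed} if $\pi_s(j)\neq i$ for all $s<t$. The allowed pairs form a $(q-t+1)$-regular bipartite graph, which has a perfect matching. Let $\pi_t$ be a uniformly random perfect matching of this graph. After $q$ steps we have a Latin square. Put $Q=q-2k$, so that $Q\geq 3q/4$ and $Q\geq 6k$.

\begin{claim}
Let $t\leq k$ and fix $\pi_1,\dots,\pi_{t-1}$. If $W,Z\subseteq[q]$ both have size $u\leq q/2$, then $\pi_t(W)=Z$ with probability at most $\binom Qu^{-1}$.
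\end{claim}
\begin{proof}
This is a standard switching argument. We reveal the values of $\pi_t$ on $W$ one at a time. Suppose that $\ell<u$ of them have been revealed, and let $\mathcal P$ be the set of remaining candidates for $\pi_t$. Let $j$ be the next point, let $i$ be a value not yet used, and put $\mathcal P_i=\{\pi\in\mathcal P\mid\pi(j)=i\}$.

Let $\pi\in\mathcal P_i$. Among the $q-\ell$ unrevealed points $j'$, including $j$ itself, at most $k$ are such that $(j',i)$ is not allowed, and at most $k$ are such that $(j,\pi(j'))$ is not allowed. For each of the other points $j'$, exchanging the values of $\pi$ at $j$ and $j'$ yields some $\pi'\in\mathcal P$. The pair $(\pi,j')$ can be recovered from $\pi'$, because $\pi'(j')=i$. Hence $(Q-\ell)|\mathcal P_i|\leq|\mathcal P|$.

It follows that, if the first $\ell$ values lie in $Z$, then the next one does with probability at most $(u-\ell)/(Q-\ell)$. Multiplying over $\ell=0,\dots,u-1$ gives the Claim.
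\end{proof}

Condition~\eqref{eq:hit} does not change if $U$ and $W$ are replaced by their complements. So it is enough to consider sets of size $u$ with $2\leq u\leq q/2$. For such $u$ we have $Q/u\geq 3/2$, and therefore
\[\binom Qu\geq\left(\frac Qu\right)^{u}\geq\left(\frac{6k}{u}\right)^{2}\left(\frac32\right)^{u-2}=\frac{16k^2}{u^2}\left(\frac32\right)^{u}\geq k^2\left(\frac65\right)^{u},\]
where the last step uses the elementary inequality $u^2\leq 16(5/4)^u$.

Fix $U$ and $W$ of size $u$. By the Claim, whatever the earlier permutations are, an index $t\leq k$ satisfies~\eqref{eq:hit} with probability at most $k\binom Qu^{-1}$. Thus the probability that at least $h$ indices satisfy it is at most
\[\binom kh\, k^h\binom Qu^{-h}\leq\left(\frac56\right)^{uh}.\]
There are at most $q^{2u}$ choices for $U$ and $W$. Hence the square fails to be scattered with probability at most $\sum_{u\geq2}\big(q^2(5/6)^h\big)^u$, which tends to $0$ as $q\to\infty$.
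\end{proof}

\begin{lemma}\label{lem:rich}
Let $q$ be sufficiently large, let $L$ be scattered, and let $p\leq\lceil3\sqrt q\,\rceil$. Then any $p$ distinct rich functions have at least $pq/9$ distinct translates in total.
\end{lemma}
\begin{proof}
For a rich function $F$ put $T(F)=\{F\circ\pi_s^{-1}\mid s\in[k]\}$. There is a set $B$ of values such that $U=F^{-1}(B)$ satisfies $2\leq|U|\leq q-2$. Indeed, we can take one repeated value if $F$ has one, and any two values of $F$ otherwise. Let $F'$ be a rich function, possibly equal to $F$, and let $W=F'^{-1}(B)$. Taking preimages of $B$, we see that
\begin{equation}\label{eq:coincide}
F\circ\pi_s^{-1}=F'\circ\pi_t^{-1}
\end{equation}
implies $\pi_s(U)=\pi_t(W)$, and in particular $|U|=|W|$.

Suppose that $F'=F$. Since $L$ is scattered, fewer than $h$ indices $t\in[k]$ satisfy~\eqref{eq:coincide} for some $s<t$. Hence $|T(F)|\geq k-h$.

Now suppose that $F'\neq F$. Every member of $T(F)\cap T(F')$ comes from a solution $s,t\in[k]$ of~\eqref{eq:coincide}, and necessarily $s\neq t$. Either one of $s,t$ determines this member. The solutions with $s<t$ involve fewer than $h$ values of $t$. Exchanging the roles of $U$ and $W$, those with $t<s$ involve fewer than $h$ values of $s$. Hence $|T(F)\cap T(F')|\leq 2h$.

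So the union of the sets $T(F)$ over $p$ distinct rich functions has size at least
\[p(k-h)-2h\binom p2=p(k-hp).\]
As $hp=O(q^{3/4})$, this is at least $pq/9$ for large $q$.
\end{proof}

The main result of the paper now follows by comparing Lemma~\ref{lem:extra} with the bounds on $\alpha(D)$ and $\beta(D)$.

\begin{theorem}\label{thm:order}
For every sufficiently large $n$ there is a commutative monoid $M$ of order $n$ such that, for every $r\geq1$, every $r$-colored digraph $D$ with $\End(D)\cong M$ has at least
\[\frac{n^{3/2}}{63\sqrt r}\]
vertices. In particular, every graph with endomorphism monoid $M$ has at least $n^{3/2}/63$ vertices.
\end{theorem}
\begin{proof}
Let $q=\lfloor(n-4)/6\rfloor$, let $L$ be a scattered Latin square of order $q$ given by Lemma~\ref{lem:scattered}, and let $M=M(L,n)$. Suppose that an $r$-colored digraph $D$ on $N$ vertices represents $M$. By Lemmas~\ref{lem:translates} and~\ref{lem:rich},
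\[N\geq\frac q9\,\min\big\{\alpha(D),\lceil3\sqrt q\,\rceil\big\}.\]
So $N\geq q^{3/2}/3$ or $\alpha(D)\leq 9N/q$. In the latter case, Lemmas~\ref{lem:extra} and~\ref{lem:translates} give
\[q\leq 2r\,\alpha(D)\beta(D)\leq\frac{18rN^2}{q^2}.\]
In both cases $N^2\geq q^3/(18r)$. Since $q=(1+o(1))n/6$ and $18\cdot6^3<63^2$, the theorem follows.
\end{proof}

Let $\mu_r(n)$ be defined like $\mu(n)$, with $r$-colored digraphs in place of graphs. Theorem~\ref{thm:order} and Proposition~\ref{prop:upper} yield:

\begin{corol}\label{cor:order}
We have $\mu(n)=\Theta(n^{3/2})$, and $\mu_r(n)=\Theta(n^{3/2}/\sqrt r)$ uniformly for $1\leq r\leq n$. Both statements remain true if only commutative monoids are considered.
\end{corol}

In particular, a representation of the monoid of Theorem~\ref{thm:order} on at most $Kn$ vertices needs at least $n/(63K)^2$ colors. Its colored Cayley graph has $n$ vertices and $n$ colors.

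\begin{remark}
It is essential that the relations are binary, since a single ternary relation on $2n$ points is enough for every monoid $M$ of order $n$. To see this, order $M$ linearly, add a disjoint copy $\hat M=\{\hat c\mid c\in M\}$, and take the triples $(x,\hat c,xc)$ for $x,c\in M$ and $(\hat c,\hat d,\hat c)$ for $c<d$. An endomorphism preserves the set $\hat M$ of middle entries and its strict order, so it fixes $\hat M$ pointwise. The triples whose middle entry is the least element of $\hat M$ show that it also preserves $M$. Now Lemma~\ref{lem:cayley} applies.
\end{remark}

\section{The maximum degree}\label{sec:degree}

We now allow arbitrarily many vertices and try to keep the degrees small. For a monoid $M$, let $\Delta(M)$ be the smallest maximum degree of a connected graph that represents $M$.

A \emph{left congruence} of $M$ is an equivalence relation $\lambda$ such that $(x,y)\in\lambda$ implies $(mx,my)\in\lambda$ for all $m\in M$. Then $M$ acts on the set of classes $M/\lambda$ by left-multiplication. For each $c\in M$, the relation
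\[\ker c=\{(x,y)\in M^2\mid xc=yc\}\]
is a left congruence. Its classes are the non-empty in-neighborhoods of color $c$ in the colored Cayley graph. For left congruences $\lambda\subseteq\lambda'$, denote by $[\lambda':\lambda]$ the largest number of $\lambda$-classes contained in one $\lambda'$-class. The \emph{width} $w(M)$ is the smallest positive integer $w$ such that for every $c\in M$ there is a chain of left congruences
\begin{equation}\label{eq:chain}
\lambda_0\subseteq\lambda_1\subseteq\dots\subseteq\lambda_\ell=\ker c,
\end{equation}
where $\lambda_0$ is equality and $[\lambda_t:\lambda_{t-1}]\leq w$ for all $t\in[\ell]$.

To remove colors we use the following form of the classical gadget replacement. The degree of a vertex of a colored digraph is the sum of its indegrees and outdegrees over all colors.

\begin{lemma}[Knauer and Puig i Surroca {\cite[Lemma 3.1]{KP25}}]\label{lem:gadget}
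Let $D$ be a loopless colored digraph of maximum degree $d$, in which every vertex has an incoming and an outgoing arc. Then there is a graph $G$ of maximum degree $\max\{d,3\}$ with $\End(G)\cong\End(D)$.
\end{lemma}

The graph $G$ of~\cite{KP25} is obtained by replacing each arc with a connected gadget attached to both of its ends. So $G$ is connected whenever the underlying graph of $D$ is.

\begin{theorem}\label{thm:degree}
Every non-trivial monoid $M$ satisfies
\[w(M)\leq\Delta(M)\leq\max\{3,w(M)+1\}.\]
In particular, a class of monoids can be represented by connected graphs of bounded degree if and only if it has bounded width.
\end{theorem}
\begin{proof}
Let $G$ be a connected graph of maximum degree $d$ that represents $M$, and let $c\in M$. List the vertices of $G$ as $v_0,\dots,v_\ell$, so that $v_0$ lies in the image of $c$ and every later vertex has an earlier neighbor. Consider the left congruences
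\[\rho_i=\{(x,y)\in\ker c\mid xv_j=yv_j\text{ for all }j\leq i\}.\]
By the choice of $v_0$ we have $\rho_0=\ker c$, while $\rho_\ell$ is equality. Let $i\geq1$, and let $v_j$ be a neighbor of $v_i$ with $j<i$. As $x$ ranges over a class of $\rho_{i-1}$, the vertex $xv_j$ does not change, and $xv_i$ is one of its at most $d$ neighbors. So $[\rho_{i-1}:\rho_i]\leq d$. Reversing this chain shows that $w(M)\leq d$.

For the upper bound we first spread each vertex of the colored Cayley graph along a cycle, as in the blow-up of~\cite{KP25}. We then use the chains~\eqref{eq:chain} to merge the arcs of each color gradually. Let $M=\{c_1,\dots,c_n\}$ and $w=w(M)$. We construct a colored digraph $D$ from disjoint sets, called layers, and maps between them. Each map $f$ contributes the arcs $(x,f(x))$, in a color of its own.

Take copies $P_1,\dots,P_{2n}$ of $M$, and identity maps $P_1\to P_2\to\dots\to P_{2n}\to P_1$. For each $i\in[n]$ choose a chain~\eqref{eq:chain} for $c=c_i$, and add new layers $M/\lambda_0,\dots,M/\lambda_\ell$ and maps
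\[P_i\to M/\lambda_0\to M/\lambda_1\to\dots\to M/\lambda_\ell\to P_{n+i}.\]
The last map sends the class of $x$ to $xc_i$, so it is well defined and injective. The others are the natural projections.

The digraph $D$ is loopless, and every vertex has an incoming and an outgoing arc. The vertices of the layers $P_i$ have degree at most $3$, and all other vertices have degree at most $w+1$. The copies of an element of $M$ in the layers $P_i$ lie on a common cycle, and there is a path from $e\in P_i$ to $c_i\in P_{n+i}$. It follows that the underlying graph of $D$ is connected.

All the maps commute with left-multiplication, so $M$ acts faithfully on $D$ by endomorphisms. Conversely, let $\varphi\in\End(D)$. Each layer is the set of tails of the arcs of some color. Hence $\varphi$ preserves the layers and commutes with all the maps. It therefore induces the same map $\psi:M\to M$ on all $P_i$, and since the projections are surjective, $\psi$ determines $\varphi$. The composition of the displayed maps is $x\mapsto xc_i$, so $\psi(xc_i)=\psi(x)c_i$ for all $x$ and $i$. By Lemma~\ref{lem:cayley}, $\psi$ is a left-multiplication. Thus $\End(D)\cong M$, and Lemma~\ref{lem:gadget} gives the desired graph.
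\end{proof}

If all classes of all the relations $\ker c$ have size at most $k$, then chains of length one show that $w(M)\leq k$. This is the bound for $k$-cancellative monoids of~\cite{KP25}. Longer chains allow us to handle monoids that are far from cancellative.

A monoid $M$ belongs to the class $\mathbf{DA}$ if $fmf=f$ for every idempotent $f$ and every $m\in M$ with $f\in MmM$. See~\cite{TT02} for equivalent definitions. This class contains all $\mathcal J$-trivial monoids, and in particular the monoids of Section~\ref{sec:order}. It also contains all idempotent monoids. Indeed, an idempotent monoid is a semilattice of rectangular bands~\cite[Section 4.4]{How95}. If $f\in MmM$, then $fmf$ lies in the same rectangular band as $f$, and so $f=f(fmf)f=fmf$.

\begin{prop}\label{prop:DA}
Every monoid in $\mathbf{DA}$ has width at most $2$.
\end{prop}
\begin{proof}
Let $M\in\mathbf{DA}$. We first recall why, for an idempotent $f$, the set $M_f=\{m\in M\mid f\in MmM\}$ is closed under multiplication. Let $m,m'\in M_f$. Since $fmf=f$, the element $fm$ is idempotent, and it lies in $Mm'M$. Hence $(fm)m'(fm)=fm$, which gives $f=fmf\in Mmm'M$.

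Let $\lambda\subsetneq\lambda'$ be left congruences with no left congruence strictly between them. It suffices to show that $[\lambda':\lambda]\leq2$, because then we can use maximal chains in~\eqref{eq:chain}. The relation $\lambda'$ induces an equivalence relation $\theta$ on $X=M/\lambda$. It is invariant under the action of $M$, and the only invariant equivalence relation properly contained in $\theta$ is equality. We have to show that the classes of $\theta$ have size at most $2$.

Choose $(x,y)\in\theta$ with $x\neq y$ such that the set
\[P=\{(mx,my)\mid m\in M,\ mx\neq my\}\]
is as small as possible. By minimality, each pair in $P$ is mapped back to $(x,y)$ by some element of $M$. Let $T$ be the set of all $m\in M$ such that $mu\neq mv$ for some $(u,v)\in P$. For each $m\in T$ there is then an element of $MmM$ that fixes both $x$ and $y$. Multiply these elements, one for each $m\in T$, and let $f$ be an idempotent power of the product. Then $f$ fixes $x$ and $y$, and $T\subseteq M_f$.

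Let $m\in T$ and $(u,v)\in P$, say $(u,v)=(m'x,m'y)$. Then $m'\in T$, so $mm'\in M_f$ and $fmm'f=f$. Therefore
\begin{equation}\label{eq:DA}
(fmu,fmv)=(fmm'fx,\,fmm'fy)=(x,y).
\end{equation}

\begin{claim}
Distinct pairs in $P$ have no entry in common.
\end{claim}
\begin{proof}
By~\eqref{eq:DA} with $m=e$, the element $f$ sends all first entries to $x$ and all second entries to $y$. So no first entry is a second entry. Next, the relation
\[\theta'=\{(u,u')\in\theta\mid fmu=fmu'\text{ for all }m\in M\}\]
is an invariant equivalence relation that does not contain $(x,y)$. Hence it is equality. Suppose that $(u,v),(u',v)\in P$. If $m\in T$, then $fmu=x=fmu'$ by~\eqref{eq:DA}. If $m\notin T$, then $mu=mv=mu'$. Thus $(u,u')\in\theta'$, that is, $u=u'$. The case of a common first entry is symmetric.
\end{proof}

The equivalence relation generated by $P$ is invariant, is contained in $\theta$, and is not equality. So it equals $\theta$. By the Claim, its classes have size at most $2$.
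\end{proof}

Combining Proposition~\ref{prop:DA} and Theorem~\ref{thm:degree} we get:

\begin{corol}\label{cor:bands}
Every monoid in $\mathbf{DA}$, and in particular every idempotent monoid, is the endomorphism monoid of a connected graph of maximum degree at most $3$.
\end{corol}

By~\cite{KP25}, the bound $3$ cannot be lowered even for commutative idempotent monoids.

\section{Concluding remarks}\label{sec:conclusion}

Corollary~\ref{cor:order} gives the order of magnitude of $\mu(n)$, but we have not determined the leading constant, and the constant $1/63$ in Theorem~\ref{thm:order} has not been optimized.

\begin{quest}
Does $\mu(n)/n^{3/2}$ converge, and if so, to which limit?
\end{quest}

The proof of Proposition~\ref{prop:upper} only needs the colors of a generating set. So a monoid of order $n$ with $g\geq 1$ generators is represented on $O(n\sqrt g)$ vertices. Our examples show that this is tight when $g$ is of order $n$.

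\begin{quest}
Is the bound $O(n\sqrt g)$ tight for all $1\leq g\leq n$?
\end{quest}

The monoids $M(L,n)$ have only two idempotents, and the proof of Theorem~\ref{thm:order} says nothing about the opposite extreme.

\begin{quest}
Can every idempotent monoid of order $n$ be represented by a graph on $n^{1+o(1)}$ vertices?
\end{quest}

Finally, for monoids of width at least $3$, Theorem~\ref{thm:degree} leaves two possible values for $\Delta(M)$.

\begin{quest}
Is there an algebraic criterion that decides between $\Delta(M)=w(M)$ and $\Delta(M)=w(M)+1$? Can $w(M)$ be computed in polynomial time from the multiplication table?
\end{quest}

\end{document}
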